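\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\z}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Supports of Radon transforms]{Supports of Radon Transforms: Thin Sets of Hyperplanes and Hyperbolic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
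A closed set with countably many hyperplanes in each direction contains the support of the Radon transform of a nonzero compactly supported distribution exactly when it contains the zero set of a hyperbolic polynomial. This extends J.~Boman's ellipsoid theorem to arbitrary hypersurfaces, and countability cannot be relaxed to zero capacity.
\end{abstract}
\keywords{Radon transform, hyperbolic polynomials, pseudoconcave sets}
\maketitle

\section{Introduction and the main result}\label{intro}

Uniqueness from incomplete data is one of the basic problems of integral geometry. Suppose that the Radon transform $\Rc f$ of a compactly supported distribution $f$ in $\R^n$ is known outside a closed set $\Sigma$ of hyperplanes. These data determine $f$ exactly when there is no $g\ne0$ with compact support such that
\begin{equation}\label{carry}
\supp\Rc g\subset\Sigma .
\end{equation}
If such a $g$ exists, we say that $\Sigma$ \emph{carries a Radon transform}. Even a hypersurface in the space of hyperplanes can do so, but this is exceptional. J.~Boman \cite{Bo1}, \cite{Bo2} proved that if the supporting hyperplanes of a convex body carry a Radon transform, then the body is an ellipsoid. His theorem gives a new proof of the description of polynomially integrable bodies in \cite{KMY}, and it is related to the interior problem of tomography. See the survey \cite[Section 7]{ABKVY} and the recent paper \cite{Ha}.

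Boman's theorem concerns one special kind of hypersurface, with two points over each direction. It leaves open the general question: \emph{which hypersurfaces carry a Radon transform?} Examples have appeared in other subjects. The distribution with Fourier transform $\cos|\xi|$ projects onto every line as a sum of two point masses \cite[Section 5]{AR}. The Weyl calculus of a tuple of Hermitian matrices produces distributions whose projections are supported at the eigenvalues of a matrix pencil \cite{An}, \cite{SW}. As far as we know, no criterion has been published beyond the convex case.

We answer this question, with no assumption of convexity, smoothness or finiteness of the number of sheets. The main result, Theorem \ref{Th:main}, is the following. \emph{Let $\Sigma$ be closed, and suppose that it has at most countably many hyperplanes in each direction from a set of positive measure. Then $\Sigma$ carries a Radon transform if and only if it contains the real zero set of a hyperbolic polynomial.} This covers every closed set that is a countable union of Lipschitz hypersurfaces. Sufficiency is essentially the classical plane wave construction of \cite{ABG}, and the new part is necessity.

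We begin with distributions whose projections have finite support, and describe all of them. Here, as in \cite{Bo1}, the tool is the finite rank of a matrix of moments. In the countable case this rank is in general infinite, and the isolated sheets of the support may all be transcendental. We therefore pass to complex directions and find the algebraic hypersurface as the last nonempty derived set of the support. The use of derived sets goes back to K.~Oka and T.~Nishino \cite{Ni}, and is known in spectral theory from \cite[Chapter VII]{Au}. We then show that the theorem fails for fibres that are Cantor sets, however thin.

The last part concerns tangent hyperplanes. We recover Boman's theorem, and show that its conclusion fails both for a smooth non-convex surface and for a pair of nested convex bodies.

\section{Setting}\label{Sect2}

Let $n\ge2$, and let $f\in\Ec'(\R^n)$ be supported in the ball $|x|\le R$. For $\xi\in\R^n$ the projection $f_\xi\in\Ec'(\R)$ is defined by $\langle f_\xi,\phi\rangle=\langle f,\phi(x\cdot\xi)\rangle$. The Radon transform is the distribution
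$$\langle\Rc f,\psi\rangle=\int_{S^{n-1}}\langle f_\om,\psi(\om,\cdot)\rangle\,d\om$$
on $S^{n-1}\times\R$, where $(\om,t)$ stands for the hyperplane $x\cdot\om=t$. For a closed set $\Sigma\subset S^{n-1}\times\R$ we write $\Sigma(\om)=\{t:(\om,t)\in\Sigma\}$. Since $f_\om$ depends continuously on $\om$, the inclusion $\supp\Rc f\subset\Sigma$ holds if and only if $\supp f_\om\subset\Sigma(\om)$ for every $\om$. The words `of positive measure' refer to outer measure, and `countable' includes finite.

The moments $p_k(\z)=\langle f,(x\cdot\z)^k\rangle$ are homogeneous polynomials of degree $k$ in $\z\in\C^n$. They determine $f$. Their generating function
\begin{equation}\label{G}
G_f(\z,t)=\Big\langle f,\frac1{t-x\cdot\z}\Big\rangle=\sum_{k\ge0}\frac{p_k(\z)}{t^{k+1}}
\end{equation}
is holomorphic in the domain $\Omega_0=\{(\z,t)\in\C^n\times\C:|t|>R|\z|\}$. For real $\xi$, the function $G_f(\xi,\cdot)$ is the Cauchy transform of $f_\xi$. It is holomorphic in $\C\setminus\supp f_\xi$. It does not extend holomorphically to any point of $\supp f_\xi$, because its jump across the real axis is a nonzero constant multiple of $f_\xi$.

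We call a polynomial
\begin{equation}\label{D}
D(\xi,t)=t^m+a_1(\xi)t^{m-1}+\dots+a_m(\xi),\qquad m\ge1,
\end{equation}
\emph{hyperbolic} if it is homogeneous of degree $m$ and its roots in $t$ are real for every $\xi\in\R^n$. The set
$$Z(D)=\{(\om,t)\in S^{n-1}\times\R:D(\om,t)=0\}$$
is then called a \emph{hyperbolic hypersurface}. The roots of \eqref{D} depend continuously on $\xi$. Hence it suffices to check that they are real, or that they lie in a given closed set of hyperplanes, for a dense set of $\xi$.

\section{Finitely many hyperplanes in each direction}\label{Sect3}

In this section we describe the distributions with finitely supported projections.

\begin{theorem}\label{Th:finite}
Let $f\in\Ec'(\R^n)$, $f\neq0$, and let $\supp f_\om$ be finite for all $\om$ in a set of positive measure. Then $G_f=N/D$, where $D$ is hyperbolic and $N$ is a homogeneous polynomial of degree $\deg D-1$, coprime to $D$. Moreover, $\supp\Rc f=Z(D)$.
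\end{theorem}

We first check that every such fraction occurs.

\begin{lemma}\label{Lem:exist}
Let $D$ be hyperbolic of degree $m$, and let $N(\z,t)$ be a homogeneous polynomial of degree $m-1$. Then there is a unique $f\in\Ec'(\R^n)$ with $G_f=N/D$, and $\supp\Rc f\subset Z(D)$.
\end{lemma}

\begin{proof}
Integrating around all roots of $D(\z,\cdot)$, we define the entire function
$$\Phi(\z)=\frac1{2\pi i}\oint e^{-it}\frac{N(\z,t)}{D(\z,t)}\,dt .$$
Choose $C$ so that the roots satisfy $|t|\le C|\z|$. The real vectors $(\eta,s)$ with $s>C|\eta|$ belong to the component of $\{D\ne0\}$ containing $(0,1)$. By G{\aa}rding's theorem \cite[Lemma 8.7.3]{Ho}, $D$ does not vanish at points whose imaginary part, or its negative, lies in this component. Thus the roots also satisfy $|\im t|\le C|\im\z|$.

Take as contour the boundary of the union of the unit discs centred at the roots. Its length is at most $2\pi m$, and $|D|\ge1$ on it. Therefore
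$$|\Phi(\z)|\le C_1(1+|\z|)^{m-1}e^{C|\im\z|}.$$
By the Paley--Wiener--Schwartz theorem, $\Phi(\z)=\langle f,e^{-ix\cdot\z}\rangle$ for some $f\in\Ec'(\R^n)$.

For large $t$ we have $N/D=\sum q_k(\z)t^{-k-1}$, with $q_k$ homogeneous of degree $k$. Hence $\Phi=\sum(-i)^kq_k/k!$, so the $q_k$ are the moments of $f$ and $G_f=N/D$. The singularities of $G_f(\om,\cdot)$ are among the roots of $D(\om,\cdot)$, which gives the inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:finite}]
If $\supp f_\om$ is finite, then $G_f(\om,\cdot)$ is rational and the Hankel matrix $(p_{j+k}(\om))_{j,k\ge0}$ has finite rank. For some $r$ this rank is at most $r$ on a set of positive measure. The minors of order $r+1$ are homogeneous polynomials, so they vanish identically. Consequently there are polynomials $b_0(\z),\dots,b_r(\z)$, not all zero, with $\sum_jb_jp_{j+k}=0$ for all $k$. This means that $(\sum b_jt^j)G_f$ is a polynomial. Write $G_f=N/D$ in lowest terms.

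The polynomial $D$ has no zeros in $\Omega_0$. Otherwise $N=DG_f$ would vanish on an open piece of the zero set of an irreducible factor of $D$, and would be divisible by that factor. Let $D=\sum_{j=0}^ma_j(\z)t^{m-j}$ with $a_0\not\equiv0$. The bound $|t|\le R|\z|$ for the roots gives
$$|a_j(\z)|\le C|a_0(\z)|\,|\z|^j,$$
first where $a_0\ne0$ and then everywhere. At a zero of $a_0$ the polynomial $D(\z,\cdot)$ would vanish identically, which is impossible. So we may take $a_0=1$, and then $a_j$ is homogeneous of degree $j$. By \eqref{G}, $N$ is homogeneous of degree $m-1$, and $m\ge1$ because $f\ne0$.

The resultant of $N$ and $D$ with respect to $t$ is a nonzero polynomial. For real $\xi$ outside its zero set, the roots of $D(\xi,\cdot)$ are exactly the poles of $G_f(\xi,\cdot)$, that is, the points of $\supp f_\xi$. Hence $D$ is hyperbolic and $Z(D)\subset\supp\Rc f$. The opposite inclusion follows from Lemma \ref{Lem:exist}.
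\end{proof}

\section{The countable case}\label{Sect4}

We now prove the main result.

\begin{theorem}\label{Th:main}
Let $\Sigma\subset S^{n-1}\times\R$ be closed, and let $\Sigma(\om)$ be countable for all $\om$ in a set of positive measure. Then the following statements are equivalent:\\
a) there is $f\in\Ec'(\R^n)$, $f\ne0$, with $\supp\Rc f\subset\Sigma$;\\
b) $\Sigma$ contains a hyperbolic hypersurface.
\end{theorem}

By Eilenberg's inequality, the hypothesis holds whenever $\Sigma$ has $\sigma$-finite $(n-1)$-dimensional Hausdorff measure. The next example shows where the hyperbolic hypersurface has to be sought.

\begin{example}\label{Ex:trans}
In $\ell^2$, let $A$ be the diagonal operator with entries $1/k$. Let $B$ be the orthogonal projection onto a unit vector $v$ whose coordinates are all nonzero. By the Paley--Wiener--Schwartz theorem, $(e^{-i(\xi_1A+\xi_2B)}v,v)$ is the Fourier transform of some $f\in\Ec'(\R^2)$. The resolvent identity gives
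$$G_f((1,s),t)=\frac{g(t)}{1-sg(t)},\qquad g(t)=\sum_k\frac{|v_k|^2}{t-1/k}.$$
For $s\neq0$, the support of $f_{(1,s)}$ consists of the roots of $sg(t)=1$ and their limit point $0$. No arc of the curve $sg(t)=1$ is algebraic, since $g$ has infinitely many poles. The hyperbolic hypersurface $t=0$ appears only as the set where the other sheets accumulate.
\end{example}

We need three results from complex analysis. We write `psh' for plurisubharmonic, allowing the constant $-\infty$, and `q.e.' for `outside a pluripolar set'.

\smallskip
(F1) \cite{BT}, \cite{Kl}. If psh functions $u_j$ in a domain are locally uniformly bounded above, then $\limsup u_j$ agrees q.e. with its upper semicontinuous regularization, which is psh.

(F2) \cite{SC}. Let $U\subset\C^n$ be a polydisc, $\Delta\subset\C$ a disc, and $g$ a holomorphic function in $U\times\Delta$. Suppose that for every $a$ in a non-pluripolar subset of $U$, the function $g(a,\cdot)$ extends holomorphically to the complement of a closed polar set in $\C$. Then $g$ extends holomorphically to the complement of a closed pluripolar set in $U\times\C$.

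(F3) \cite{Sl}. Let $Y\subset\C^d\times\C$ be a closed set with pseudoconvex complement, whose fibres $Y(z)$ are nonempty and locally uniformly bounded. If $\phi$ is psh in $\C^d\times\C$, then $\max_{t\in Y(z)}\phi(z,t)$ is psh in $z$. This is proved in \cite{Sl} for $d=1$, and the general case follows by restriction to complex lines.

\smallskip
We also use standard properties of pluripolar sets. They are stable under countable unions, and they meet $\R^n$ in sets of measure zero. A closed pluripolar set is nowhere dense and does not disconnect any domain.

Until the end of the proof of Theorem \ref{Th:main}, we fix $f\ne0$ such that $\supp f_\om$ is countable for a set of directions of positive measure. Let $E\subset\R^n$ be the cone over this set. It has positive measure, so it is not pluripolar.

\begin{lemma}\label{Lem:X}
There is a closed set $X\subset\C^n\times\C$ with pseudoconvex complement and nonempty fibres $X(\z)\subset\{|t|\le R|\z|\}$ such that
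\begin{equation}\label{fibre}
X(\xi)=\supp f_\xi\quad\text{for almost all }\xi\in\R^n .
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be a polydisc centred at $0$, and choose a disc $\Delta$ with $U\times\Delta\subset\Omega_0$. Countable compact sets are polar, so (F2) applies to $G_f$ and the set $E\cap U$. The extensions obtained for different $U$ agree with each other and with $G_f$ in $\Omega_0$. After removing all removable singularities, we obtain a holomorphic function $G$ on the complement of a closed pluripolar set $X$. This set is disjoint from $\Omega_0$, and $G$ extends to none of its points. Since $X$ is nowhere dense and does not separate locally, its complement is a domain of holomorphy, hence pseudoconvex.

If $X(\z)$ is empty, then $G(\z,\cdot)$ is entire and vanishes at infinity, so all $p_k(\z)$ vanish. This can happen only on a proper algebraic set. The projection of $X$ to $\C^n$ is closed, so all fibres are nonempty.

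For q.e. $\z$ the fibre $X(\z)$ is polar. If $\xi$ is real and $X(\xi)$ is polar, then $G(\xi,\cdot)$ coincides with the Cauchy transform of $f_\xi$ on the connected set $\C\setminus(X(\xi)\cup\supp f_\xi)$. It follows that $\supp f_\xi\subset X(\xi)$.

For the opposite inclusion, fix $t_0\in\Q+i\Q$. On the open set $W=\{\z:t_0\notin X(\z)\}$ expand $G=\sum c_k(\z)(t-t_0)^k$. Let $r(\z)$ be the radius of convergence and $r_*$ its lower semicontinuous regularization. By (F1), applied to $k^{-1}\log|c_k|$, we have $r=r_*$ q.e. in $W$. By Hartogs' lemma the series converges locally uniformly in $\{\z\in W,\ |t-t_0|<r_*(\z)\}$, so $X$ does not meet this set.

Now let $\xi$ be real, with $X(\xi)$ polar, and outside the exceptional sets corresponding to all $t_0$. Given $t\notin\supp f_\xi$, choose $t_0\in\Q+i\Q$ outside $X(\xi)$ and so close to $t$ that
$$|t-t_0|<\dist(t_0,\supp f_\xi)\le r(\xi)=r_*(\xi).$$
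Then $t\notin X(\xi)$, which proves \eqref{fibre}.
\end{proof}

Let $K$ be a family of compact, possibly empty, sets $K(\z)\subset X(\z)$, $\z\in\C^n$. For a polynomial $P(\z,t_1,\dots,t_k)$ put
$$u^K_P(\z)=\log\max\{|P(\z,t_1,\dots,t_k)|:\ t_1,\dots,t_k\in K(\z)\},$$
with the value $-\infty$ if $K(\z)$ is empty. We call $K$ \emph{admissible} if, for all $k\geq1$ and all $P$, the function $u^K_P$ agrees q.e. with a psh function on $\C^n$. The family $X$ is admissible. To see this, maximize $\log|P|$ over one variable at a time and apply (F3), treating the other variables as part of $z$.

Let $V_k=\prod_{i<j}(t_i-t_j)$ be the Vandermonde polynomial in $k$ variables, with $V_1=1$. The function $u^K_{V_k}$ equals $-\infty$ exactly where $K(\z)$ has fewer than $k$ points. Hence, for an admissible $K$ and every $k$,
\begin{equation}\label{dich}
\text{either }\#K(\z)\ge k\text{ q.e., or }\#K(\z)<k\text{ q.e.}
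\end{equation}
In all the applications of (F1) below, the local upper bounds come from $X(\z)\subset\{|t|\le R|\z|\}$.

\begin{lemma}\label{Lem:derived}
The intersection of a decreasing sequence of admissible families is admissible. If $K$ is admissible, then so is the family $K'$, where $K'(\z)$ is the set of accumulation points of $K(\z)$.
\end{lemma}

\begin{proof}
If $K_j$ decreases to $K$, then $u_P^{K_j}\to u_P^K$ by compactness, and (F1) gives the first statement.

For the second, fix $P$ depending on $k$ variables $t_i$. Take $l$ blocks $T_1,\dots,T_l$ of $k$ variables each, and put
$$P_{l,q}=V_{kl}(T_1,\dots,T_l)\prod_{i=1}^lP(\z,T_i)^q .$$
As $q\to\infty$, the functions $(ql)^{-1}u^K_{P_{l,q}}$ converge at every point to
$$v_l(\z)=\sup\frac1l\sum_{i=1}^l\log|P(\z,T_i)|,$$
where the supremum is taken over all choices of $kl$ \emph{distinct} points of $K(\z)$. Indeed, $|V_{kl}|$ is bounded on $K(\z)^{kl}$, and it is nonzero precisely for such choices. By (F1), $v_l$ agrees q.e. with a psh function. Using (F1) once more, it remains to show that $v_l(\z)\to u_P^{K'}(\z)$ as $l\to\infty$.

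If $K(\z)$ is finite, both sides equal $-\infty$ for large $l$. Suppose that $K(\z)$ is infinite. Any point of $K'(\z)^k$ can be approximated simultaneously by $l$ blocks whose entries are all distinct, so $v_l\ge u_P^{K'}$. On the other hand, for $\delta>0$ only a finite number $J$ of points of $K(\z)$ lie at distance greater than $\delta$ from $K'(\z)$. In any choice of distinct points, at least $l-J$ blocks contain none of them. Therefore $\limsup v_l(\z)$ does not exceed the maximum of $\log|P|$ over the blocks with all entries within $\delta$ of $K'(\z)$. Let $\delta\to0$.
\end{proof}

\begin{lemma}\label{Lem:alg}
Let $K$ be admissible, and let $K(\z)$ be finite and nonempty q.e. Then there is a homogeneous polynomial $D$ of the form \eqref{D} such that $K(\z)$ is the set of roots of $D(\z,\cdot)$ for q.e. $\z$.
\end{lemma}

\begin{proof}
By \eqref{dich}, there is $m\ge1$ with $\#K(\z)=m$ q.e. Let $\sigma$ be the elementary symmetric polynomial of degree $j$ in $m$ variables, and let $s(\z)$ be its value at the points of $K(\z)$. Then $|s(\z)|\le C|\z|^j$.

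For a polynomial $a(\z)$ and $c\in\C$, take $P=V_m\cdot(a\sigma+c)^q$. Then
$$u_P^K=u^K_{V_m}+q\log|as+c|\quad\text{q.e.},$$
and the first term is finite q.e. Dividing by $q$ and using (F1), we see that $\log|as+c|$, and hence $|as+c|$, agrees q.e. with a psh function. As $\rho\to\infty$,
$$|as+\rho e^{i\theta}|-\rho\to\re(e^{-i\theta}as)$$
locally uniformly on the set where $s$ is defined. So $\re(e^{-i\theta}as)$ has nonnegative Levi form in the sense of distributions for every $\theta$. This means that $\partial\bar\partial(as)=0$. Taking $a=1$ and $a=\z_1$, we get
$$0=\frac{\partial^2(\z_1s)}{\partial\z_1\partial\bar\z_i}=\frac{\partial s}{\partial\bar\z_i},\qquad i=1,\dots,n.$$
Thus $s$ agrees almost everywhere in $\C^n$ with an entire function $e_j$. By the bound on $s$, this function is a homogeneous polynomial of degree $j$.

Finally take $P=V_m\cdot(\sigma-e_j(\z))$. Then $u^K_P=-\infty$ almost everywhere, hence q.e., and so $s=e_j$ q.e. The polynomial $D=t^m+\sum_{j=1}^m(-1)^je_jt^{m-j}$ has the required property.
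\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
The implication $b)\Longrightarrow a)$ is Lemma \ref{Lem:exist} with $N=t^{m-1}$. Assume $a)$, and let $X$ be given by Lemma \ref{Lem:X}. For countable ordinals $\alpha$ define
$$K_0=X,\qquad K_{\alpha+1}=K_\alpha',\qquad K_\alpha=\bigcap_{\beta<\alpha}K_\beta\ \text{ for limit }\alpha .$$
All these families are admissible by Lemma \ref{Lem:derived}.

We first show that one of them is empty q.e. Let $P(t)$ be a polynomial in one variable with rational coefficients. The integral of $\arctan u_P^{K_\alpha}$ against a Gaussian measure on $\C^n$ is a nonincreasing real function of $\alpha$. It is therefore constant from some countable ordinal on. There are countably many $P$, so for a single $\alpha$ we have
$$u_P^{K_\alpha}=u_P^{K_{\alpha+1}}\quad\text{for all such }P.$$
These equalities hold almost everywhere in $\C^n$. They then hold q.e., because psh functions that agree almost everywhere are equal.

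Take $\xi\in E$ at which these equalities and \eqref{fibre} hold. The sets $K_{\alpha+1}(\xi)\subset K_\alpha(\xi)$ are compact subsets of $\R$ on which every such $|P|$ has the same maximum. By the Weierstrass theorem they coincide. So $K_\alpha(\xi)$ is a countable compact set without isolated points, and must be empty. These $\xi$ form a non-pluripolar set, and \eqref{dich} with $k=1$ shows that $K_\alpha$ is empty q.e.

Let $\beta$ be the least ordinal for which $K_\beta$ is empty q.e. Then $\beta>0$, and by \eqref{dich} each $K_\gamma$ with $\gamma<\beta$ is nonempty q.e. There are countably many such $\gamma$, and a decreasing family of nonempty compact sets has nonempty intersection. Hence $\beta$ is not a limit ordinal, and we can write $\beta=\gamma+1$. For q.e. $\z$ the set $K_\gamma(\z)$ is nonempty and has no accumulation points, so it is finite.

Let $D$ be the polynomial given by Lemma \ref{Lem:alg} for $K_\gamma$. For almost all real $\xi$, the roots of $D(\xi,\cdot)$ lie in $X(\xi)=\supp f_\xi$. Therefore $D$ is hyperbolic and $Z(D)\subset\supp\Rc f\subset\Sigma$.
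\end{proof}

The countability assumption cannot be replaced by smallness in the sense of a capacity or of a Hausdorff measure.

\begin{proposition}\label{Prop:sharp}
There is $f\in\Ec'(\R^n)$, $f\ne0$, such that every $\supp f_\om$ is a Cantor set of zero logarithmic capacity, and $\supp\Rc f$ contains no hyperbolic hypersurface. The sets $\supp f_\om$ can also be made null for any prescribed Hausdorff gauge function.
\end{proposition}

\begin{proof}
Let
$$Q_k(\xi)=\xi_1^2+(\xi_2-\xi_1/k)^2+\xi_3^2+\dots+\xi_n^2,\qquad k\ge1,$$
so that $|\xi|/2\le\sqrt{Q_k(\xi)}\le2|\xi|$. Choose $\e_k>0$ with $\e_{k+1}\le\e_k/10$. We take an infinite convolution of linear images of the distribution from \cite[Section 5]{AR}, defining
$$\hat f(\z)=\prod_{k}\cos\big(\e_k\sqrt{Q_k(\z)}\big).$$
Since $|\im\sqrt{Q_k(\z)}|\le\sqrt{Q_k(\im\z)}$, this entire function is bounded by $e^{C|\im\z|}$. So $f$ has compact support. Its projections are Bernoulli convolutions, and
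\begin{equation}\label{cantor}
\supp f_\xi=\Big\{\sum_k\pm\e_k\sqrt{Q_k(\xi)}\Big\}.
\end{equation}
For $\xi\neq0$, each term of this series is larger in modulus than the sum of the moduli of the later terms. Thus \eqref{cantor} is a Cantor set. For $|\xi|=1$ it is covered by $2^k$ intervals of length at most $5\e_{k+1}$, so the smallness conditions hold if $\e_k$ decreases fast enough. The sets \eqref{cantor}, $\xi\in S^{n-1}$, form a closed set of hyperplanes, which is therefore $\supp\Rc f$.

Suppose that it contains $Z(D)$. Let $\lambda(s)$ be the largest root of $D$ at $\xi=(1,s,0,\dots,0)$, $s\in\R$. Then
$$\lambda(s)=\sum_k\sigma_k\e_k\sqrt{1+(s-1/k)^2},\qquad\sigma_k=\pm1 .$$
The signs do not depend on $s$. This follows by induction, since $\sigma_k$ is the sign of the continuous, nowhere vanishing function obtained by subtracting the first $k-1$ terms from $\lambda$.

The series is holomorphic in the strip $|\im s|<1$. Near the point $i+1/k$ the $k$-th term has a branch point, while the sum of the other terms continues holomorphically. So $\lambda$ has infinitely many singular points. This is impossible for an algebraic function.
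\end{proof}

\section{Tangent hyperplanes}\label{Sect5}

We now return to the geometric form of the problem. For a compact embedded hypersurface $S\subset\R^n$ without boundary, denote by $S^*$ the set of pairs $(\om,t)$ representing its tangent hyperplanes.

\begin{corollary}\label{Cor:tangent}
Let $S$ be of class $C^2$. Then $S^*$ carries a Radon transform if and only if it contains a hyperbolic hypersurface, and all the corresponding distributions are described by Theorem \ref{Th:finite}. If $S$ is connected and real-analytic, then $S^*$ carries a Radon transform if and only if it is itself a hyperbolic hypersurface.
\end{corollary}

\begin{proof}
By Sard's theorem for the Gauss map $\nu$, almost all fibres of $S^*$ are finite. This gives the first statement. Let $S$ be connected and analytic, and let $Z(D)\subset S^*$. Denote by $A$ the zero set on $S$ of the analytic function $D(\nu(x),\nu(x)\cdot x)$. The set $Z(D)$ has a point over every direction, so $\nu(A)\cup(-\nu(A))=S^{n-1}$. Hence $A$ has positive measure in $S$. It follows that $A=S$ and $S^*\subset Z(D)$.
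\end{proof}

Boman's theorem corresponds to degree two. Let $h$ be the support function of a convex body with interior, and suppose that its supporting hyperplanes carry a Radon transform. By Theorem \ref{Th:finite}, there is a square-free hyperbolic polynomial whose roots lie in $\{h(\xi),-h(-\xi)\}$, so its degree is at most two. These two functions are distinct at every point of the sphere. Degree one would therefore make $h$ linear, which is impossible. Thus $h=\ell+\sqrt Q$, with $\ell$ linear and $Q$ a positive definite quadratic form, and the body is an ellipsoid.

Polynomials of degree four already give other geometric examples.

\begin{example}
Let $S\subset\R^3$ be the boundary of the $\e$-neighborhood of the ellipse $x_1^2/a^2+x_2^2/b^2=1$, $x_3=0$. For small $\e$ it is an analytic torus. Its tangent planes are given by $t=\pm\sqrt{Q(\om)}\pm\e$, where $Q(\xi)=a^2\xi_1^2+b^2\xi_2^2$. So $S^*=Z(D)$ for the hyperbolic polynomial
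$$D=(t^2-Q(\xi)-\e^2|\xi|^2)^2-4\e^2Q(\xi)|\xi|^2,$$
and $S^*$ carries a Radon transform.
\end{example}

\begin{example}
For $n\ge2$ and small $\e>0$, let
$$D=(t^2-|\xi|^2)(t^2-4|\xi|^2)+\e\xi_1^4 .$$
Its roots are $\pm h_1,\pm h_2$, where
$$2h_{1,2}^2=5|\xi|^2\mp\sqrt{9|\xi|^4-4\e\xi_1^4}.$$
On the sphere, $h_1$ and $h_2$ are $C^2$-close to $1$ and $2$. They are therefore the support functions of two nested, centrally symmetric convex bodies. Neither body is an ellipsoid, because the polynomial under the root is not a square. So the supporting hyperplanes of the two bodies together carry a Radon transform, although those of either body alone do not.
\end{example}

\section{Discussion}\label{Sect6}

Theorem \ref{Th:main} decides whether data missing on a hypersurface, or on countably many hypersurfaces, destroy uniqueness. When the fibres are finite, Theorem \ref{Th:finite} also lists all invisible distributions. We have no such list for countably infinite fibres, and Example \ref{Ex:trans} shows that it must include distributions with transcendental $G_f$. For uncountable fibres we have no criterion, and by Proposition \ref{Prop:sharp} the presence of a hyperbolic hypersurface is then no longer necessary.

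Corollary \ref{Cor:tangent} leads to a question in real algebraic geometry: which smooth closed hypersurfaces have a hyperbolic dual? The convex ones are the ellipsoids, but we do not know the complete answer even for surfaces in $\R^3$. It would also be of interest to find an analogue of Theorem \ref{Th:main} for integrals over planes of codimension greater than one. There the projections are distributions in several variables, and the Cauchy transform, on which both of our proofs depend, is not directly available.

\end{document}
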